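\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\Ent{\operatorname{Ent}}
\def\KL{\operatorname{KL}}

\title{Discrete metric spaces of arbitrary diameter:\\ a sharp threshold and second-order enumeration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M_r(n)$ be the set of metrics on $n$ labeled points with distances in $\{1,\ldots,r\}$. Mubayi and Terry proved that for fixed even $r$, almost every member of $M_r(n)$ has no distance below $r/2$. We determine exactly how fast $r$ may grow with $n$ for this to remain true. The threshold is at $r\sim 4\sqrt{n/(3\log n)}$, and inside the critical window the number of distances below $r/2$ is asymptotically Poisson.

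We deduce this from an asymptotic formula for
$$\log |M_r(n)|-\binom n2\log\Big\lceil \frac{r+1}{2}\Big\rceil$$
covering every $r=r(n)\geq 3$. For $r=o(\sqrt n)$ the formula is explicit, and its order of magnitude depends on the parity of $r$. For larger $r$ the order is $n^{3/2}$, and the leading constant is given by a variational problem.
\end{abstract}

\section{Introduction}

Write $M_r(n)$ for the set of metrics on $[n]=\{1,\ldots,n\}$ whose distances lie in $[r]$. This paper studies the size of $M_r(n)$, and the shortest distances in a typical member, when $r\geq3$ is an arbitrary function of $n$. Logarithms are natural, $[s,t]$ denotes an interval of integers when it refers to distances, and
$$N=\binom n2,\qquad h=\lfloor r/2\rfloor,\qquad m=h+1=\Big\lceil\frac{r+1}2\Big\rceil,\qquad \lambda=\frac n{m^2},\qquad Z_n=\frac{|M_r(n)|}{m^N}.$$

\subsection{Background}

The $m$ largest elements of $[r]$ cannot violate the triangle inequality, so $Z_n\geq1$. Mubayi and Terry \cite{MT} compared $M_r(n)$ with a subfamily $C_r(n)$. For even $r$ it consists of all assignments of distances from $[h,r]$, and has size $m^N$. For odd $r$ one first partitions $[n]$, then uses $[h,r-1]$ within parts and $[h+1,r]$ between parts, so $|C_r(n)|\leq n^nm^N$. For each fixed $r$ they showed that a typical member of $M_r(n)$ differs from a member of $C_r(n)$ on $o(n^2)$ pairs, and that $\log Z_n=o(n^2)$. Their strongest result is the following.

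\begin{theorem}[{\cite[Theorem 1.2]{MT}}]\label{MTthm}
For each fixed even $r\geq4$ there is $\beta>0$ such that $|C_r(n)|\geq(1-2^{-\beta n})|M_r(n)|$ for all large $n$.
\end{theorem}

For fixed odd $r$ they proved $\log Z_n=\Omega(n\log n)$ and conjectured that this is the right order. Terry \cite{Te} later placed the approximate results in a general theory of hereditary properties.

Less is known when $r$ grows. Balogh and Wagner \cite{BW} used hypergraph containers to prove $|M_r(n)|=m^{N+o(n^2)}$ for $r\leq n^{1/3}/\log^{4/3+\epsilon}n$. Kozma, Meyerovitch, Peled and Samotij \cite{KMPS} studied the volume $v_n$ of the polytope of real metrics on $[n]$ of diameter at most $2$, and proved
\begin{equation}\label{vol}
(1/6-o(1))n^{3/2}\leq\log v_n\leq O(n^{3/2}).
\end{equation}
As these papers observe, the discrete and continuous problems are related. Rounding distances up preserves the triangle inequality, and so does adding a real number between $1$ and $2$ to each distance. Hence $(r/2)^Nv_n\leq|M_r(n)|\leq(r/2+1)^Nv_n$, and
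\begin{equation}\label{sandwich}
|\log Z_n-\log v_n|\leq n^2/r.
\end{equation}
This gives the order of $\log Z_n$ when $r/\sqrt n$ is large. For $r=o(\sqrt n)$, the resulting upper bounds are $O(n^{3/2})$ for even $r$ and $O(n^2/r)$ for odd $r$. We will see that neither has the right order.

\subsection{New Results}

Our first theorem gives the exact range of $r$ in which almost all members of $M_r(n)$ lie in $C_r(n)$.

\begin{theorem}\label{threshold}
Let $r=r(n)\geq3$ and set $t_n=\frac{8n}{r^2}-\frac32\log n-\frac12\log\log n$.
\begin{enumerate}[(i)]
\item If $r$ is even and $t_n\to\infty$, then $|C_r(n)|/|M_r(n)|\to1$.
\item If $r$ is even and $t_n\to t\in\mathbb R$, then the number of pairs at distance less than $r/2$ in a uniform member of $M_r(n)$ converges in law to a Poisson variable of mean $\frac{\sqrt3}4e^{-t}$.
\item If $r$ is odd, or if $t_n\to-\infty$, then $|C_r(n)|/|M_r(n)|\to0$.
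\end{enumerate}
\end{theorem}

To state the enumeration theorem we need a definition. A \emph{graphon} is a symmetric measurable function from the unit square to the unit interval. Put $(W\circ W')(u,v)=\int_0^1W(u,w)W'(w,v)\,dw$ and $\psi(s)=s\log s-s+1$.

\begin{definition}\label{Phi}
Let $\iota\in\{0,1\}$ and $\lambda_0>0$. For an integer $K\geq1$ and graphons $W=(W_x)_{x=-K}^K$, set $Q_y=\sum_{x+x'+y<\iota}W_x\circ W_{x'}$ and
$$F(W)=K+\iota-\sum_{x=-K}^K\iint\psi(W_x)-\sum_{y=0}^{2K}\iint\big(1-e^{-\lambda_0Q_y}\big).$$
Define $\kappa_\iota(\lambda_0)=\frac12\sqrt{\lambda_0}\,\sup_{K,W}F(W)$.
\end{definition}

\begin{theorem}\label{main}
Let $r=r(n)\geq3$ and $n\to\infty$.
\begin{enumerate}[(a)]
\item If $r$ is even and $\lambda\to\infty$, then $\log Z_n\sim\mu_n$, where
$$\mu_n=\frac1m\binom n2\Big(1-\frac2{m^2}\Big)^{n-2}.$$
\item If $r$ is odd and $\lambda\to\infty$, then
$$\log Z_n\sim\frac{n\log^2\lambda}{8\log\frac m{m-1}}.$$
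Moreover, there is an absolute constant $c>0$ such that for odd $r\leq c\sqrt{n/\log n}$, almost all members of $M_r(n)$ have no distance below $(r-1)/2$.
\item If $r\equiv\iota\pmod2$ and $\lambda\to\lambda_0\in(0,\infty)$, then $\log Z_n\sim\kappa_\iota(\lambda_0)n^{3/2}$, and $0<\kappa_\iota(\lambda_0)<\infty$.
\item The functions $\kappa_0$ and $\kappa_1$ have a common finite limit $\kappa\geq1/6$ at $0$. If $\lambda\to0$, then $\log Z_n\sim\kappa n^{3/2}$.
\end{enumerate}
\end{theorem}

Every sequence $r(n)$ has a subsequence covered by one of these cases. Part (a) holds even when $\mu_n$ is exponentially small. For fixed even $r$ it says that the proportion of $M_r(n)$ outside $C_r(n)$ is $(1+o(1))\mu_n$, which is the exact error term in Theorem \ref{MTthm}. For fixed odd $r$, part (b) gives the order $n\log^2n$ in place of the conjectured $n\log n$. We do not evaluate the constants in (c) and (d) in closed form.

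Several ideas below come from earlier work. Deleting atypical vertices goes back to Kleitman and Rothschild \cite{KR}, and the factor $1-2/m^2$ already appears in \cite[Lemma 6.2]{MT}. Balogh and Wagner \cite{BW} connected odd $r$ with squares of graphs through an inequality of F\"uredi. Our Lemmas \ref{deletion} and \ref{onelevel} are counting statements in the same spirit. The problem behind (c) is a colored relative of estimating the probability that $G(n,c/\sqrt n)$ is triangle-free. For that problem see Jenssen, Perkins, Potukuchi and Simkin \cite{JPPS}, and Kwan and Pham \cite{KP}, who describe critical lower tails by variational problems. Our Lemma \ref{entropy} is a statement of that kind, and its proof builds on the conditioning argument of \cite{KMPS}.

\subsection{Notation and outline}

The \emph{depth} of a pair $e$ in a metric $d$ is $h-d(e)$. Let $M_r(n,K)$ be the set of members of $M_r(n)$ with all depths at most $K$, and let $Z_n(K)=|M_r(n,K)|/m^N$. In $Z_k$, $Z_k(K)$ and $\mu_k$, the number of points is changed to $k$ while $r$ stays the same. Asymptotic statements refer to arbitrary sequences of pairs $(n,r)$ with $n\to\infty$, and we pass to subsequences freely. In particular we may assume that $r$ is constant or tends to infinity. We write $\delta'$ for a quantity that does not depend on $n$ and tends to $0$ with $\delta$.

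A \emph{weighted graph} $G$ is a graph on $[n]$ with a weight $a_e\in[m]$ on each edge. We write $e(G)$ for its number of edges and $a(G)$ for its total weight, and put $\sigma_v=\sum_{e\ni v}a_e$ and $\tau_v=\sum_{e\ni v}a_e^2$. For distinct $u,v$, let $b_{uv}(G)$ be the maximum of $a_{uw}+a_{wv}$ over common neighbors $w$, or $0$ if there are none. Finally, $B_u(G)=\sum_vb_{uv}(G)$ and $B(G)=\frac12\sum_uB_u(G)$.

Section \ref{secthr} derives Theorem \ref{threshold} from Theorem \ref{main}. Section \ref{secstab} removes pairs whose depth is comparable to $m$, and Section \ref{secdel} contains our main counting tool. Sections \ref{seceven}, \ref{secodd} and \ref{seccrit} prove Theorem \ref{main}.

\section{Proof of the sharp threshold}\label{secthr}

We begin with a lower bound that will be used twice.

\begin{lemma}\label{LLL}
Let $r$ be even and large, and let $H$ be a graph on $[n]$ with maximum degree at most $D\leq m$. The number of $d\in M_r(n)$ that equal $h-1$ on $H$ and are at least $h$ elsewhere is at least
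$$m^{N-e(H)}\exp\Big(-e(H)\Big(2\lambda+O\Big(\frac{\lambda+D}m\Big)\Big)\Big).$$
\end{lemma}
\begin{proof}
Choose the distances outside $H$ independently and uniformly. Use $[h,r-2]$ for the at most $De(H)$ pairs with a common neighbor in $H$, and $[h,r]$ for the rest. A triangle is violated only if it has one side in $H$ and its other sides are $h$ and $r$. There are at most $ne(H)$ such events. Each has probability at most $2/(m-2)^2$ and shares a random distance with at most $4D$ others. The Lov\'asz Local Lemma \cite{AS} applies with a common weight $x=(2+O(1/m))/m^2$, and shows that all are avoided with probability at least $(1-x)^{ne(H)}$. The sample space has size at least $m^{N-e(H)}(1-2/m)^{De(H)}$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{threshold}.}
Suppose $r$ is odd. Since $\log n=\log\lambda+2\log m$, Theorem \ref{main} gives $\log Z_n/(n\log n)\to\infty$. Thus $|C_r(n)|/|M_r(n)|\leq n^n/Z_n\to0$.

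Suppose $r$ is even, so that the ratio is $1/Z_n$. If $\lambda=O(1)$, then $t_n\to-\infty$ and $Z_n\to\infty$. If $\lambda>\log^2n$, then $t_n\to\infty$ and $\mu_n\to0$. If $\lambda\to\infty$ and $\lambda\leq\log^2n$, then $8n/r^2=2\lambda+o(1)$ and
\begin{equation}\label{mu}
\mu_n\sim\frac{n^2}{2m}e^{-2\lambda}=\tfrac12n^{3/2}\sqrt\lambda\,e^{-2\lambda}\sim\tfrac12\sqrt{\lambda/\log n}\;e^{-t_n}.
\end{equation}
So $t_n\to t$ implies $\mu_n\to\frac{\sqrt3}4e^{-t}$. This extends to $t=\pm\infty$ because $\sqrt\lambda e^{-2\lambda}$ is eventually decreasing. Parts (i) and (iii) follow.

In case (ii), fix $k\geq0$ and sum Lemma \ref{LLL} over all graphs with $k$ edges. The probability that exactly $k$ distances are below $r/2$ is at least $(1-o(1))e^{-\mu_n}\mu_n^k/k!$. The limits of these lower bounds sum to $1$, which proves (ii).\qed

\section{Stability}\label{secstab}

\begin{lemma}\label{stab}
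For each $0<\delta<1$ there is $c>0$ such that the following holds for all large $n$ and all $r\geq3$. At most $e^{-cn^2}m^N$ members of $M_r(n)$ have a point lying in at least $\delta n$ pairs of depth greater than $\delta m$.
\end{lemma}
\begin{proof}
Let $R=\lceil20/\delta^3\rceil$. Lemma 6.1 of \cite{MT} states that for fixed $r$ and $\eta>0$, at most $e^{-\Omega(n^2)}|C_r(n)|$ members of $M_r(n)$ have a point at the same distance $l\leq h-1$ from at least $\eta n$ others. With $\eta=\delta/r$, this settles all $r<R^2$.

Let $r\geq R^2$. The container theorem \cite{BMS,ST}, as applied in \cite[Section 3]{BW}, gives $e^{o(n^2)}$ systems of lists $L_e\subseteq[R]$ with two properties. Every member of $M_R(n)$ is a selection from one of the systems, and in each system only $o(n^3)$ triangles admit a selection violating the triangle inequality.

If $d$ is counted by the lemma, then some set $X$ of at least $\delta n$ points has diameter at most $(1-\delta)r$. The metric $\lceil Rd/r\rceil\in M_R(n)$ is at most $(1-\delta)R+1$ on $X$. Fix $X$ and a system containing this metric, and delete larger values from the lists inside $X$. In a triangle with no violating selection, the maximum of each list is at most the sum of the minima of the other two. Summing over its sides gives $\sum\max L_e\leq2\sum\min L_e$, and hence $\sum|L_e|\leq\frac12\sum\max L_e+3$.

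Averaging over triangles, the mean list size is at most $(1-\delta^3)R/2+2$. Each element of $[R]$ comes from at most $(1+1/R)r/R$ distances. By the AM--GM inequality, the number of choices for $d$ is at most
$$\Big(\frac r2(1-\delta^3+4/R)(1+1/R)\Big)^N\leq\big((1-\delta^3/2)m\big)^N.$$
Summing over $X$ and the systems completes the proof.
\end{proof}

\begin{lemma}\label{reduce}
Suppose $r\to\infty$ and fix $0<\epsilon\leq1/200$. There are $c>0$ and $j_0=o(n)$ such that for large $n$,
$$Z_n\leq e^{-cn}+\sum_{j=0}^{j_0}e^{-cjn}Z_{n-2j}(\epsilon m).$$
\end{lemma}
\begin{proof}
Take $\delta$ small in terms of $\epsilon$, and discard the metrics counted in Lemma \ref{stab}. In a remaining metric, choose a maximal matching $u_1v_1,\ldots,u_jv_j$ of pairs of depth greater than $\epsilon m$. The unmatched points carry a member of $M_r(n-2j,\epsilon m)$.

Let $u_iv_i$ have depth $a$, and consider the $n-2i$ points $w$ outside the first $i$ pairs. For all but $2\delta n$ of them, $d(u_iw)$ and $d(v_iw)$ lie in $[h-\delta m,r]$. They also differ by at most $h-a$. This leaves at most $(m+1+\delta m)^2-a(a+1)\leq(1-\epsilon^2/2)m^2$ choices. The exceptional points have at most $4m^2$ choices each. So the contribution of a given $j\leq n/2$ to $Z_n$ is at most
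$$\big(n^2e^{\delta'n}\big)^j(1-\epsilon^2/2)^{j(n-j-1)}Z_{n-2j}(\epsilon m)\leq e^{-cjn}Z_{n-2j}(\epsilon m).$$
By (\ref{vol}) and (\ref{sandwich}), $Z_k\leq e^{o(n^2)}$ uniformly for $k\leq n$. For a suitable $j_0=o(n)$, the terms with $j>j_0$ and the discarded metrics therefore contribute at most $e^{-cn}$.
\end{proof}

\section{Two Lemmas}\label{secdel}

Two short distances at a common point force an upper bound on a third distance. We will see that these bounds cost a factor of about $e^{-B(G)/m}$, where $G$ records the short distances. The first lemma shows that this cost alone controls the number of choices for $G$. Define
$$\omega(G)=(1.1/m)^{e(G)}e^{-0.8B(G)/m}.$$
A set of vertices \emph{covers} $G$ if it meets every edge.

\begin{lemma}\label{deletion}
There is an absolute constant $C_0$ such that for all $n,m$ and all $X\subseteq[n]$,
$$\sum_{G\text{ covered by }X}\omega(G)\leq e^{C_0|X|\sqrt n}.$$
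\end{lemma}
\begin{proof}
Let $u$ be isolated in $G'$, and suppose $B_v(G')\leq L$ for every $v$. Consider adding a star $S$ at $u$, with leaf set $A$ and weights $(a_z)_{z\in A}$. Writing $b_{zz'}=b_{zz'}(G')$, we have
\begin{equation}\label{increment}
B(G'+S)=B(G')+B_u(G'+S)+Q(S),\qquad Q(S)=\sum_{\{z,z'\}\subseteq A}(a_z+a_{z'}-b_{zz'})_+.
\end{equation}
We claim that for an absolute constant $C_1$,
\begin{equation}\label{star}
\sum_S(1.1/m)^{|A|}e^{-0.8Q(S)/m}\leq\exp(0.7L/m+C_1\sqrt n).
\end{equation}

For nonempty $S$, let $T$ consist of its $t=\min(|A|,\lceil\sqrt n\rceil)$ heaviest leaves. By averaging, some $v\in T$ satisfies $Q(S)\geq\frac t2\sum_{z\in A-v}(a_z+a_v-b_{zv})_+$. With $\theta=0.4t/m$, this gives
$$0.8Q(S)/m\geq\theta\sum_{z\in T-v}(a_z-b_{zv})_++\theta\sum_{z\in A\setminus T}(2a_z-b_{zv})_+.$$
Comparison with an integral shows that $\sum_{a\geq1}e^{-\theta(ia-b)_+}\leq(b+1/\theta)/i$ for $i=1,2$.

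Fix $t$, and put $s=t-1$ and $y=1.1L/m+2.75n/t$. The choice of $v$ and $a_v$ contributes a factor at most $1.1n$ to (\ref{star}). The choice of $T-v$ and its weights contributes $1$ if $s=0$, and otherwise at most
$$\frac{y^s}{s!}\leq\frac{(2.2L/m)^s+(5.5n/t)^s}{s!}\leq20^se^{0.11L/m}+\Big(\frac{15n}{s^2}\Big)^s\leq e^{0.11L/m+O(\sqrt n)}.$$
The set $A\setminus T$ is empty unless $t=\lceil\sqrt n\rceil$. In that case it contributes at most $e^{y/2}\leq e^{0.55L/m+O(\sqrt n)}$. Summing over $t$ proves (\ref{star}).

Put $L_0=10m(C_1\sqrt n+\log 2n)$, and call $G$ \emph{tame} if $B_v(G)\leq L_0$ for all $v$. If $G$ is not tame, choose $u$ maximizing $B_u(G)$ and delete its edges to obtain $G'$. The number $L=\max(L_0,\max_vB_v(G'))$ depends only on $G'$, and the choice of $u$ ensures $B_u(G)\geq L$. By (\ref{increment}) and (\ref{star}), the graphs $G$ that lead to a given $G'$ have total $\omega$-value at most
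$$\omega(G')\,n\exp(-0.1L/m+C_1\sqrt n)\leq\omega(G')/2.$$
If $X$ covers $G$, it also covers $G'$. So the tame graphs account for at least half of the sum in the lemma.

Subgraphs of tame graphs are tame. Adding the stars at the vertices of $X$ one at a time, (\ref{star}) bounds the tame part of the sum by $\exp(|X|(0.7L_0/m+C_1\sqrt n))$. The lemma follows, the case $X=\emptyset$ being trivial.
\end{proof}

The second lemma passes from metrics to weighted graphs. Fix $0<\epsilon\leq1/200$ and an integer $K\geq0$, let $m$ be large, and set
$$p=\frac1{(1-4\epsilon)m}\leq\frac{1.1}m.$$
For $d\in M_r(n,\epsilon m)$, let $G_K(d)$ be the graph of pairs of depth greater than $K$, each weighted by its depth minus $K$. For a uniform $\xi\in M_r(n,K)$, define the events
\begin{align*}
\mathcal U(G)&=\{\xi_e\leq2h-2K-b_e(G)\text{ whenever }b_e(G)>0\},\\
\mathcal L(G)&=\{|\xi_{uw}-\xi_{vw}|\leq h-a_{uv}\text{ for all }uv\in G\text{ and }w\neq u,v\}.
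\end{align*}
Deleting edges or lowering weights can only enlarge $\mathcal L(G)$.

\begin{lemma}\label{fill}
Let $G$ have weights at most $\epsilon m-K$. The number of $d\in M_r(n,\epsilon m)$ with $G_K(d)=G$ is at most $|M_r(n,K)|\,p^{e(G)}\,\P(\mathcal U(G)\cap\mathcal L(G))$. Also, $\P(\mathcal U(G))\leq e^{-0.99B(G)/m}$.
\end{lemma}
\begin{proof}
The interval $J=[h+\epsilon m+1,2h-2\epsilon m]$ contains at least $1/p$ integers. A triple with one entry in $J$ and two in $[h-\epsilon m,r]$ is metric. So replacing the distances of $d$ on $G$ by arbitrary elements of $J$ produces a member of $M_r(n,K)$ in $\mathcal U(G)\cap\mathcal L(G)$. Given $G$, the result determines both $d$ and the replacements. This proves the first claim.

Given all other distances, $\xi_e$ is uniform on an interval that contains $[h+K+1,2h-2K]$ and has at most $m+K+1\leq1.01m$ elements. The condition that $\mathcal U(G)$ places on $e$ excludes at least $b_e(G)$ of them. Exposing the distances one at a time gives the second claim.
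\end{proof}

For each weighted graph $G$ with weights at most $m/200$, fix a maximal subgraph $H$ in which $\sigma_v\leq m/100$ for all $v$. Call $H$ the \emph{core} of $G$. By maximality, the set $X(H)=\{v:\sigma_v(H)>m/200\}$ covers $G\setminus H$. Since $B(G)\geq B(G\setminus H)$, Lemma \ref{deletion} gives
\begin{equation}\label{core}
\sum_{G\text{ with core }H}p^{e(G)}e^{-0.8B(G)/m}\leq p^{e(H)}e^{C_0|X(H)|\sqrt n},\qquad\text{where }|X(H)|\leq\frac{400\,a(H)}m.
\end{equation}

\section{Proof of Theorem \ref{main}(a)}\label{seceven}

Throughout this section $r$ is even. We use Janson's version of Suen's inequality \cite{Ja}. Let $E_i$ be events determined by sets of independent random variables, and write $i\sim j$ if $i\neq j$ and the corresponding sets meet. Then no $E_i$ occurs with probability at most $\exp(-\sum_i\P(E_i)+\Delta e^{2\delta})$, where $\Delta=\sum_{\{i,j\}:i\sim j}\P(E_i\cap E_j)$ and $\delta=\max_i\sum_{j\sim i}\P(E_j)$.

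\begin{lemma}\label{suen}
Let $K=0$, let $m$ be large, and let $n\geq2m$. Suppose $G$ has weights at most $m/200$, and $H$ has $\sigma_v\leq m/100$ for all $v$. With $a_e,\sigma_v,\tau_v$ referring to $H$,
$$\P(\mathcal U(G)\cap\mathcal L(H))\leq\exp\Big(-\frac{0.8B(G)}m-\lambda\sum_{e\in H}a_e(a_e+1)+\frac{5\lambda}m\sum_v\sigma_v\tau_v\Big).$$
\end{lemma}
\begin{proof}
Condition on $\mathcal U(G)$. The $\xi_e$ are then independent and uniform on the intervals $[h,2h-b_e]$, where $b_e=b_e(G)\leq m/100$. For $uv\in H$ of weight $a$ and $w\neq u,v$, let $E_{uv,w}$ be the event $|\xi_{uw}-\xi_{vw}|>h-a$. Exactly $a(a+1)$ pairs in $[h,2h]^2$ have this property, and the conditioning removes at most $a(b_{uw}+b_{vw})$ of them. Therefore
\begin{align*}
\sum\P(E_{uv,w})&\geq\frac{n-2}{m^2}\sum_ea_e(a_e+1)-\frac1{m^2}\sum_v\sigma_vB_v(G)\\
&\geq\lambda\sum_ea_e(a_e+1)-\frac\lambda m\sum_v\sigma_v\tau_v-\frac{0.02B(G)}m.
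\end{align*}

The events involving $\xi_{uw}$ correspond to distinct edges of $H$ at $u$ or $w$. An event of weight $a$ has probability at most $3a^2/m^2\leq0.03a/m$, so $\delta\leq0.01$.

Two distinct events share at most one variable. If their weights are $a,a'$ and both occur, the shared variable takes one of at most $2\min(a,a')$ values. Given that value, the other two variables have at most $a$ and $a'$ possible values. So the joint probability is at most $3(aa')^{3/2}/m^3$. Put $\pi_v=\sum_{e\ni v}a_e^{3/2}$, and note that $\pi_v^2\leq\sigma_v\tau_v$. Then
$$\Delta\leq\frac3{2m^3}\sum_{\{u,w\}}(\pi_u+\pi_w)^2\leq\frac{3\lambda}m\sum_v\sigma_v\tau_v.$$
Apply Suen's inequality, and multiply by the bound on $\P(\mathcal U(G))$ from Lemma \ref{fill}.
\end{proof}

\begin{lemma}\label{evenupper}
If $m\to\infty$, $\lambda\to\infty$ and $0<\epsilon\leq1/200$ is fixed, then $\log Z_n(\epsilon m)\leq(1+5\epsilon)\mu_n$ for large $n$.
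\end{lemma}
\begin{proof}
For $v\in X(H)$ we have $\sigma_v\tau_v\geq(m/200)^2$. Since $\sqrt n=m\sqrt\lambda$, it follows that $C_0\sqrt n\leq\lambda\sigma_v\tau_v/m$ for large $\lambda$. By Lemmas \ref{fill} and \ref{suen} and by (\ref{core}), the metrics for which $G_0(d)$ has core $H$ contribute at most
$$f(H)=p^{e(H)}\exp\Big(-\lambda\sum_ea_e(a_e+1)+\frac{6\lambda}m\sum_v\sigma_v\tau_v\Big)$$
to $Z_n(\epsilon m)$. The last term in the exponent is at most $0.12\lambda\sum_ea_e^2$, so $f(H)\leq e^{-1.8\lambda a(H)}$.

\underline{Case 1}: $\lambda>\log^2n$. If $a(H)\leq1$, then $G_0(d)=H$ by maximality. These metrics contribute exactly $1+\mu_n$. There are at most $n^{2s}$ weighted graphs of total weight $s$, so the others contribute at most $\sum_{s\geq2}n^{2s}e^{-1.8\lambda s}=o(e^{-3\lambda})$. This suffices because $\mu_n\geq e^{-3\lambda}$.

\underline{Case 2}: $\lambda\leq\log^2n$. For a weighted star $S$ whose center has parameters $\sigma$ and $\tau$, put
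$$g(S)=\mathbf 1_{\sigma\leq m/100}\;e^{12\lambda\sigma\tau/m}\prod_{e\in S}pe^{-\lambda a_e(a_e+1)}.$$
Then $f(H)=\prod_vg(S_v)^{1/2}$, where $S_v$ is the star of $H$ at $v$. Each pair belongs to two stars, so Finner's generalized H\"older inequality \cite{Fi} gives $\sum_Hf(H)\leq(\sum_Sg(S))^{n/2}$. Here $S$ ranges over stars with a fixed center.

For stars with $\sigma\leq m/\lambda^2$ we have $12\lambda\sigma\tau/m\leq12\tau/\lambda$, so they contribute at most
$$\Big(1+p\sum_{a\geq1}e^{-\lambda a(a+1)+12a^2/\lambda}\Big)^n\leq\exp\big((1+o(1))npe^{-2\lambda}\big).$$
Every other star has $g(S)\leq e^{-0.8m/\lambda}\prod_{e\in S}pe^{-\lambda a_e}$. Since $np=O(m\lambda)$ and $m\geq\sqrt n/\log n$, these contribute at most
$$\exp(2npe^{-\lambda}-0.8m/\lambda)\leq e^{-m/(2\lambda)}=o(npe^{-2\lambda}).$$
Thus $\log Z_n(\epsilon m)\leq(\frac12+o(1))n^2pe^{-2\lambda}$, and (\ref{mu}) finishes the proof.
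\end{proof}

\noindent{\bf Proof of Theorem \ref{main}(a).}
We first prove the lower bound. If $\lambda>\log^2n$, then $\mu_n\to0$ and $Z_n\geq1+\mu_n$. Otherwise put $D=6m\lambda e^{-2\lambda}+\sqrt m=o(m)$. By Lemma \ref{LLL}, $Z_n\geq\sum q^{e(H)}$ for some $q=(1-o(1))e^{-2\lambda}/m$, the sum being over graphs of maximum degree at most $D$. In $G(n,q/(1+q))$ a given degree exceeds $D$ with probability at most $2^{-D}$. So $Z_n\geq(1+q)^N(1-n2^{-D})=e^{(1-o(1))\mu_n}$.

For the upper bound, suppose first that $r\to\infty$. We have $\mu_k-\mu_{k+1}\leq2\mu_k/m^2=O(k/m)$, and hence $\mu_{n-2j}\leq\mu_n+O(jn/m)$. Lemmas \ref{reduce} and \ref{evenupper} now give $\log Z_n\leq(1+5\epsilon)\mu_n+e^{-cn/2}$. The last term is $o(\mu_n)$, since $\mu_n\geq e^{-3\lambda}=e^{-o(n)}$. Let $\epsilon\to0$.

Now let $r$ be constant, so that $Z_k=O(1)$ by Theorem \ref{MTthm}. By Lemma \ref{stab} we may assume that each point lies in fewer than $\delta n$ pairs of positive depth. A metric not counted in $1+\mu_n$ has a pair of depth at least $2$, or two pairs of positive depth. Let $k\leq4$ be the number of points involved. A single pair of depth $1$ permits a proportion $1-2/m^2$ of the vectors in $[h,r]^k$ as distances to a further point. The larger depth, or the second pair, lowers this to at most $\theta=1-2/m^2-1/m^4$. This restriction applies to all but $4\delta n$ of the other points. So these metrics contribute $O(n^4e^{\delta'n}\theta^n)$ to $Z_n$, which is $o(\mu_n)$ for small $\delta$.\qed

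\section{Proof of Theorem \ref{main}(b)}\label{secodd}

Throughout this section $r=2h+1$ and $\lambda\to\infty$. Put $\ell=\log\lambda$, $q=1/(m-1)$ and $\gamma=\log(1+q)$, so that $1/m\leq\gamma\leq q\leq2/m$. Up to order, the only violating triple in $[h,r]$ is $(h,h,r)$. In particular, a member of $M_r(k,0)$ can be extended by any new distances from $[h+1,r]$. Thus $Z_k(0)$ is nondecreasing in $k$.

\begin{lemma}\label{onelevel}
$\log Z_n(0)\sim n\ell^2/(8\gamma)$.
\end{lemma}
\begin{proof}
For a graph $G$, let $\Gamma_G(u)$ be the set of vertices other than $u$ that share a neighbor with $u$. Put $g(G)=\frac12\sum_u|\Gamma_G(u)|$. If $G$ is the graph of pairs at distance $h$, then a non-edge has $m-1$ possible distances when its ends share a neighbor, and $m$ otherwise. Hence
$$\sum_Gm^{-e(G)}e^{-\gamma g(G)}\leq Z_n(0)\leq\sum_Gw(G),\qquad\text{where }w(G)=q^{e(G)}e^{-\gamma g(G)}.$$
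Apply Jensen's inequality to the left side, using the law of $G(n,s)$ with $s=\ell/(2\gamma n)$. This gives
$$\log Z_n(0)\geq Ns\log\frac1{ms}-3\gamma\binom n3s^2\geq(1-o(1))\frac{n\ell^2}{8\gamma}.$$
We prove the upper bound in two steps.

\underline{Step 1}: Put $D=\lceil2\ell/\gamma\rceil$ and $L=D\ell/\gamma$. Call $u$ \emph{removable} in $G$ if either
\begin{enumerate}[(i)]
\item $u$ has at least $D$ neighbors $v$ with $|\Gamma_G(v)|\leq|\Gamma_G(u)|$, or
\item $u$ has degree less than $D$ and $|\Gamma_G(u)|>L$.
\end{enumerate}
Let $G'$ be obtained by deleting the edges at $u$. Let $Q$ count the pairs in $N_G(u)$ with no common neighbor in $G'$. Then
$$w(G)/w(G')=q^{|N_G(u)|}e^{-\gamma|\Gamma_G(u)|-\gamma Q}.$$
Fix $G'$ and $u$. We sum this ratio over all $G$ in which $u$ is removable.

In case (i), put $j_v=|N_G(u)\setminus(\Gamma_{G'}(v)\cup\{v\})|$. One of the neighbors $v$ in (i) has $Q\geq Dj_v/2$, so the ratio is at most $q^{|N_G(u)|}e^{-\gamma|\Gamma_{G'}(v)|}\lambda^{-j_v}$. Summing over $v$ and $N_G(u)$, and using $1+q=e^\gamma$, gives at most
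$$\sum_vq\,(1+q)^{|\Gamma_{G'}(v)|}e^{-\gamma|\Gamma_{G'}(v)|}(1+q/\lambda)^n\leq ne^{2m}.$$
In case (ii) the sum is at most $e^{-\gamma L}\lambda^D(1+q/\lambda)^n\leq e^{2m}$.

After at most $n$ such deletions we reach a graph with no removable vertex. Call such a graph \emph{reduced}. We have shown that
\begin{equation}\label{reduced}
\sum_Gw(G)\leq2(2n^2e^{2m})^n\sum_{G\text{ reduced}}w(G)=e^{o(nm\ell^2)}\sum_{G\text{ reduced}}w(G).
\end{equation}
A reduced graph has no subgraph of minimum degree at least $D$, since a vertex maximizing $|\Gamma_G|$ in that subgraph would satisfy (i). So it has at most $nD$ edges. It also has $|\Gamma_G(u)|\leq L$ for all $u$, since otherwise a vertex maximizing $|\Gamma_G|$ would satisfy (i) or (ii).

\underline{Step 2}: Let $G$ be reduced. Say that $H\subseteq G$ \emph{blocks} a pair $uv$ if $|N_H(v)\cap\Gamma_H(u)|>\deg_H(v)/\ell$, or if the same holds with $u$ and $v$ exchanged. Starting from the empty graph, add unblocked edges of $G$ to $H$ for as long as possible. Adding $uv$ creates $\deg_H(u)+\deg_H(v)$ paths of length two, and increases $g(H)$ by at least $1-1/\ell$ times this number. At the end, therefore,
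$$g(G)\geq(1-1/\ell)\sum_v\binom{\deg_H(v)}2,$$
and $H$ blocks every edge of $G\setminus H$.

For each $v$ we have $\sum_u|N_H(v)\cap\Gamma_H(u)|\leq L\deg_H(v)$. So $H$ blocks at most $nL\ell=O(nm^2\ell^3)$ pairs. Given $H$, the sum of $q^{e(G\setminus H)}$ over the possible $G$ is thus at most
$$\ell^{3nD}(1+q/\ell^3)^{nL\ell}=e^{O(nm\ell\log\ell)}.$$
Put $\gamma'=(1-1/\ell)\gamma$. If $H$ has average degree $s$, then $\sum_v\binom{\deg_H(v)}2\geq ns(s-1)/2$. Writing $q=(q/\lambda)e^\ell$, we obtain
\begin{align*}
\sum_Hq^{e(H)}e^{-\gamma'\sum_v\binom{\deg_H(v)}2}&\leq(1+q/\lambda)^N\max_s\exp\Big(\frac n2\big(s\ell-\gamma's(s-1)\big)\Big)\\
&\leq\exp\Big(nm+\frac{n(\ell+\gamma')^2}{8\gamma'}\Big).
\end{align*}
These two estimates and (\ref{reduced}) give the upper bound.
\end{proof}

It remains to show that distances below $h$ contribute little. The uniform measure on $M_r(n,0)$ is no longer a product measure, so we need a substitute for Lemma \ref{suen}.

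\begin{lemma}\label{oddcost}
There is an absolute constant $c_0>0$ such that the following holds for large $\lambda$. Let $H$ be a weighted graph with $\sigma_v\leq\max(1,m/100)$ for all $v$, let $\mathcal E$ be a set of pairs, and let $\xi$ be uniform in $M_r(n,0)$. Then with probability at most $\exp(|\mathcal E|-c_0\lambda a(H))$, we have $|\xi_{uw}-\xi_{vw}|\leq h-a_{uv}$ for all distinct $u,v,w$ with $uv\in H$, $\xi_{uw}\in\{h,r\}$ and $vw\notin\mathcal E$.
\end{lemma}
\begin{proof}
A random choice gives disjoint sets $U,V$ of size $\lfloor n/10\rfloor$ such that the edges between them have total weight at least $a(H)/100$. Keep only these edges, and let $\sigma$ refer to them. Put $W=[n]\setminus(U\cup V)$.

Call $h$ and $r$ \emph{extreme}, and the $m-1$ values between them \emph{safe}. Safe values never violate the triangle inequality. So, given all other distances, $\xi_e$ takes each safe value with probability at least $1/(m+1)$, and is extreme with probability at most $2/m$.

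Expose the distances between $U$ and $W$ one at a time. If $\xi_{uw}$ is extreme, then for each neighbor $v$ of $u$ it \emph{prohibits} the $a_{uv}$ safe values of $\xi_{vw}$ that fail the inequality in the lemma. Let $t_u$ be the number of extreme distances from $u$ to $W$. The number of prohibitions, counted with repetition, is $T=\sum_{u\in U}\sigma_ut_u$. Let $S$ be the number of distinct ones, and let $R=T-S$. Exposing the distances between $V$ and $W$ next, we see that the probability in the lemma is at most
\begin{equation}\label{CS}
e^{|\mathcal E|}\,\E e^{-S/(m+1)}\leq e^{|\mathcal E|}\big(\E e^{(R-S)/(m+1)}\big)^{1/2}\big(\E e^{-T/(m+1)}\big)^{1/2}.
\end{equation}

We claim that the first expectation on the right is at most $1$. If $m<100$, then $H$ is a matching and $R=0$. Suppose $m\geq100$. Just before $\xi_{uw}$ is exposed, let $x_{uw}\leq m$ be the sum of $a_{uv}$ over those $v$ for which some value at $vw$ is already prohibited. This exposure creates at most $x_{uw}$ repetitions, and creates none unless $\xi_{uw}$ is extreme. For $0\leq x\leq m$,
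$$1+\frac2m\big(e^{x/(m+1)}-1\big)\leq\exp\Big(\frac{4x}{m(m+1)}\Big).$$
Successive conditioning therefore gives $\E\exp\big((R-\frac4m\sum x_{uw})/(m+1)\big)\leq1$. Since $\sum x_{uw}\leq mS/100$, the claim follows.

For the second expectation, call $u\in U$ \emph{poor} if $t_u\leq n/(20m)$. At most $4^{n/(20m)}(m-\frac12)^{|W|}$ vectors of distances to $W$ make $u$ poor, as one sees by giving weight $1/4$ to each extreme value. Let $Y\subseteq U$. At most $0.2n|Y|$ pairs meet $Y$ and miss $W$, and each has at most $m+1$ values. Since $|W|\geq0.8n$ and $Z_{n-|Y|}(0)\leq Z_n(0)$,
$$\P(\text{all of $Y$ is poor})\leq\big(e^{0.2n/m}4^{n/(20m)}e^{-0.4n/m}\big)^{|Y|}\leq e^{-0.1\lambda m|Y|}.$$
Summing over the set of poor vertices with $\sigma_u>0$ gives, for large $\lambda$,
$$\E e^{-T/(m+1)}\leq\prod_{u\in U:\,\sigma_u>0}\big(e^{-\lambda\sigma_u/30}+e^{-0.1\lambda m}\big)\leq\exp\Big(-\frac\lambda{60}\sum_{u\in U}\sigma_u\Big).$$
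Substituting into (\ref{CS}) proves the lemma.
\end{proof}

\noindent{\bf Proof of Theorem \ref{main}(b).}
We show that
\begin{equation}\label{oddfinal}
Z_n\leq(1+o(1))Z_n(0)\exp\Big(\frac{2n^2}me^{-c_0\lambda/40}\Big).
\end{equation}
The exponent here is $o(nm)$, and it tends to $0$ once $\lambda$ exceeds a large multiple of $\log n$. So (\ref{oddfinal}) and Lemma \ref{onelevel} imply both assertions.

Suppose $r\to\infty$, and take $K=0$ and $\epsilon=1/200$. If $G$ has core $H$, then Lemma \ref{fill} and Lemma \ref{oddcost} with $\mathcal E=\emptyset$ give
$$\P(\mathcal U(G)\cap\mathcal L(G))\leq\P(\mathcal U(G))^{0.9}\,\P(\mathcal L(H))^{0.1}\leq e^{-0.8B(G)/m-0.1c_0\lambda a(H)}.$$
By Lemma \ref{fill} and (\ref{core}),
$$\frac{Z_n(\epsilon m)}{Z_n(0)}\leq\sum_Hp^{e(H)}e^{-(0.1c_0\lambda-400C_0\sqrt\lambda)a(H)}\leq\big(1+2pe^{-c_0\lambda/20}\big)^N.$$
Applying this to each term in Lemma \ref{reduce}, and using the monotonicity of $Z_k(0)$, yields (\ref{oddfinal}).

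Suppose $r$ is constant. By Lemma \ref{stab} we may assume that the graph $G$ of pairs of positive depth has maximum degree at most $\delta n$. Let $H$ be a maximal matching in $G$, with $k$ edges, each given weight $1$. Then $e(G)\leq2\delta nk$, and for given $k$ there are at most $e^{\delta'nk}$ choices for $G$ and its depths. Replacing all distances on $G$ by $h+1$ gives a member of $M_r(n,0)$ satisfying the event in Lemma \ref{oddcost} with $\mathcal E=G$. Hence
$$Z_n\leq o(1)+Z_n(0)\sum_{k\geq0}e^{(\delta'+2\delta-c_0/m^2)nk},$$
which is $(1+o(1))Z_n(0)$ for small $\delta$.\qed

\section{Proof of Theorem \ref{main}(c) and (d)}\label{seccrit}

In the three lemmas of this section, $r=2h+\iota$ and $\lambda\to\lambda_0\in(0,\infty)$. Thus $N/m\sim\frac12\sqrt{\lambda_0}\,n^{3/2}$.

For a fixed integer $K\geq1$, call $h+x$ with $|x|\leq K$ a \emph{low} value, and $r-y$ with $0\leq y\leq2K$ a \emph{high} value. Up to order, the violating triples in $[h-K,r]$ are exactly the triples $(h+x,h+x',r-y)$ of two low values and a high value with $x+x'+y<\iota$. We identify symmetric $n\times n$ matrices with step functions on the unit square.

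\begin{lemma}\label{critlower}
For all $K$ and $W$ as in Definition \ref{Phi}, $\log Z_n\geq(F(W)-o(1))N/m$.
\end{lemma}
\begin{proof}
Since $F$ is continuous in $L^1$, we may replace each $W_x$ by its averages over the $n\times n$ grid. Independently give each pair $e$ the low value $h+x$ with probability $W_x(e)/m$, and leave it blank otherwise. Let $\beta_e$ be the number of high values at $e$ that would violate a triangle whose other two sides are low. It is independent of the choice made at $e$, and uniformly in $e$,
$$\E\beta_e=\sum_{y=0}^{2K}\big(1-e^{-\lambda_0Q_y(e)}\big)+o(1).$$
Fill the blank pairs independently and uniformly from $[h+K+1,r-\beta_e]$. The result is a random member of $M_r(n)$, so its entropy is at most $\log|M_r(n)|$. With $s_e=\sum_xW_x(e)$, this entropy is the sum over $e$ of
$$\sum_x\frac{W_x(e)}m\log\frac m{W_x(e)}+\Big(1-\frac{s_e}m\Big)\E\log\frac{m-1+\iota-K-\beta_e}{1-s_e/m}.$$
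Each term equals $\log m+\frac1m\big(K+\iota-\sum_x\psi(W_x(e))-\E\beta_e\big)+O(m^{-2})$.
\end{proof}

\begin{lemma}\label{truncate}
There is $C=C(\lambda_0)$ such that for each fixed $K\geq1$ and all large $n$,
$$\log Z_n(m/400)\leq\log Z_n(K)+Cn^{3/2}/K.$$
\end{lemma}
\begin{proof}
For $d\in M_r(n,m/400)$, weight the pairs of depth greater than $K$ by their full depths, and let $H=H(d)$ be the core of this graph. We claim that at least half of these metrics have $\sum_{e\in H}a_e^2\leq C_2n^{3/2}$, for some $C_2=C_2(\lambda_0)$.

Suppose $r$ is even. Then $G=G_0(d)$ determines $H$, and $\mathcal L(G)\subseteq\mathcal L(H)$. By Lemmas \ref{fill} and \ref{suen}, at most $m^N\omega(G)\exp(-0.9\lambda\sum_{e\in H}a_e^2)$ metrics have a given $G$. Lemma \ref{deletion} with $X=[n]$ now shows that for large $C_2$, at most $m^N/2$ metrics fail the claim. If $r$ is odd, regard $d$ as a member of $M_{r+1}(n,(m+1)/200)$ and use the same $H$. All depths increase by one, so the inclusion of events still holds. The change from $m^N$ to $(m+1)^N$ costs a factor $e^{O(n^{3/2})}$, which is absorbed by $C_2$. This proves the claim.

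For the metrics in the claim, $a(H)\leq C_2n^{3/2}/K$, so $|X(H)|=O(n/K)$. The set $X(H)$ covers the edges of $G_K(d)$ outside $H$. Apply Lemma \ref{fill} at level $K$, and then Lemma \ref{deletion} to these edges. This gives
$$\frac{Z_n(m/400)}2\leq Z_n(K)\,e^{O(n^{3/2}/K)}\sum_Hp^{e(H)},$$
where $H$ has all weights greater than $K$ and total weight at most $C_2n^{3/2}/K$. The last sum is at most
$$e^{C_2n^{3/2}/K}\Big(1+p\sum_{a>K}e^{-a}\Big)^N=e^{O(n^{3/2}/K)}.$$
All implicit constants depend only on $\lambda_0$.
\end{proof}

Below, $\Ent$ is entropy, $I$ is mutual information and $\KL$ is relative entropy. The inequality $\log s\geq1-1/s$ implies two standard facts:
\begin{equation}\label{KL}
\KL(P\|P')\geq P'(A)\ \text{ if }P(A)=0,\qquad\KL(P\|P')\geq\sum_z\big(\sqrt{P(z)}-\sqrt{P'(z)}\big)^2.
\end{equation}
The use of the first to detect violated triangles is from \cite{KMPS}. The cut norm of an $n\times n$ matrix is $\|A\|_\square=n^{-2}\max_{S,T}|\sum_{u\in S,v\in T}A_{uv}|$. For matrices with entries between $0$ and $4$, changing one factor of $\sum_{u,v,w}A_{uv}A'_{uw}A''_{vw}$ by $\delta$ in cut norm changes the sum by $O(\delta n^3)$. We refer to this fact as the counting lemma.

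\begin{lemma}\label{entropy}
For each fixed $K\geq1$, $\log Z_n(K)\leq(\sup_WF(W)+o(1))N/m$.
\end{lemma}
\begin{proof}
Put $p_0=1/(m+\iota+K)$, and let $\nu$ be the uniform measure on $[h-K,r]^N$. Then
\begin{equation}\label{nu}
\log Z_n(K)=(K+\iota+o(1))N/m+\log\nu(M_r(n,K)).
\end{equation}
Fix a small $\delta>0$. The letters $i,j,l$ range over low and high values, and $A_i$ is the adjacency matrix of the pairs at distance $i$.

\underline{Step 1}: We fix the large-scale structure. In a uniform member of $M_r(n,K)$, each distance equals $i$ with probability at most $2p_0$, conditionally on all the others. So $A_i$ is stochastically dominated by $G(n,2p_0)$. For each fixed $\eta>0$, with high probability its density between any two disjoint sets of size at least $\eta n$ is at most $3p_0$.

For such graphs, with $\eta$ small in terms of $\delta$, the sparse regularity lemma \cite{Ko} gives a symmetric matrix $S_i$ with $\|A_i/p_0-S_i\|_\square\leq\delta$. It has entries between $0$ and $3$, and is constant on the blocks of a partition into $O_\delta(1)$ parts. After rounding the entries, there are $e^{O_\delta(n)}$ possibilities for the matrices $S_i$. Hence one choice works throughout a set $\mathcal A\subseteq M_r(n,K)$ of relative size at least $e^{-O_\delta(n)}$. Let $\xi$ be uniform on $\mathcal A$. Then
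\begin{equation}\label{split}
-\log\nu(\mathcal A)=\sum_e\Big(\log\frac1{p_0}-\Ent(\xi_e)\Big)+\Lambda,\qquad\text{where }\Lambda=\sum_e\Ent(\xi_e)-\Ent(\xi).
\end{equation}

\underline{Step 2}: We show that conditioning preserves this structure. For $T\subseteq[n]$, let $\mathcal F_T$ record the distances on pairs meeting $T$. For $e$ disjoint from $T$, put
$$\rho_i^T(e)=\min\big(4,\ \P(\xi_e=i\mid\mathcal F_T)/p_0\big).$$
We claim that on $[n]\setminus T$, uniformly in $T$,
\begin{equation}\label{cut}
\E\|\rho_i^T-S_i\|_\square\leq\delta+o(1).
\end{equation}
Without the truncation at $4$, this follows from convexity of the norm. Let $\mathcal E$ be the set of pairs where the truncation is active. It is a function of $\mathcal F_T$, and we take it to be empty at values of $\mathcal F_T$ that do not occur in $\mathcal A$. Let $Y$ count the pairs in $\mathcal E$ at distance $i$.

Under the uniform measure on $M_r(n,K)$, the mean of $e^{Y-4p_0|\mathcal E|}$ is at most $1$, because $1+2p_0(e-1)\leq e^{4p_0}$. Its mean on $\mathcal A$ is therefore at most $e^{O_\delta(n)}$, and Jensen's inequality gives $\E(Y-4p_0|\mathcal E|)\leq O_\delta(n)$. The left side is $p_0$ times the expected total removed by the truncation. That total is thus $O_\delta(n/p_0)=o(n^2)$, which proves (\ref{cut}).

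Let $T$ be a uniform $k$-set, and let $u,v,w$ be uniform distinct points outside it. Define
$$V_k=\E\sum_{(i,j,l)\text{ violating}}\rho_i^T(uv)\rho_j^T(uw)\rho_l^T(vw),\qquad I_k=\E\,I\big(\xi_{uv};(\xi_{uw},\xi_{vw})\mid\mathcal F_T\big).$$
Apply (\ref{cut}) to both $T$ and $\emptyset$. The counting lemma gives, for large $n$,
\begin{equation}\label{Vk}
V_k\geq V_0-O(\delta^{1/4})\qquad\text{whenever }k\leq(1-\delta^{1/4})n.
\end{equation}

\underline{Step 3}: We bound $\Lambda$ from below. Order the points at random as $v_1,\ldots,v_n$, put $T_k=\{v_1,\ldots,v_k\}$, and expose the distances lexicographically. The chain rule gives
$$\Lambda\geq\E\sum_{s<t}I(\xi_{v_sv_t};\mathcal F_{T_{s-1}})=\E\sum_{s<t}\sum_{k=0}^{s-2}I(\xi_{v_sv_t};\mathcal F_{T_{k+1}}\mid\mathcal F_{T_k})\geq\sum_{k=0}^{n-3}\binom{n-k-1}2I_k.$$
Let $P$ be the law of $(\xi_{uv},\xi_{uw},\xi_{vw})$ given $\mathcal F_T$, with marginals $P_1,P_2,P_3$ and $P_{23}$. Since $P$ vanishes on violating triples, the first part of (\ref{KL}) gives
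$$I_k\geq\E\sum_{(i,j,l)\text{ violating}}p_0\,\rho_i^T(uv)\,P_{23}(j,l).$$
For every $\eta>0$,
$$P_{23}(j,l)\geq(1-\eta)P_2(j)P_3(l)-\eta^{-1}\Big(\sqrt{P_{23}(j,l)}-\sqrt{P_2(j)P_3(l)}\Big)^2.$$
By the second part of (\ref{KL}), the expected sum of these squares is at most $\E\,I(\xi_{uw};\xi_{vw}\mid\mathcal F_T)$. By the symmetry of $u,v,w$, this is at most $I_k$. Hence $I_k\geq(1-\eta)p_0^3V_k-O(p_0/\eta)I_k$. Taking $\eta=\sqrt{p_0}$ gives $I_k\geq(1-o(1))p_0^3V_k$.

The coefficients $\binom{n-k-1}2$ sum to $\binom n3$, and $V_0=O(1)$. So (\ref{Vk}) yields
$$\Lambda\geq p_0^3\binom n3\big(V_0-O(\delta^{1/4})\big).$$

\underline{Step 4}: Put $W_x=\rho^\emptyset_{h+x}$ and $U_y=\rho^\emptyset_{r-y}$, and define $Q_y$ from the $W_x$ as in Definition \ref{Phi}. Then $V_0=3\sum_y\iint U_yQ_y+o(1)$. The term of (\ref{split}) indexed by $e$ equals $p_0\sum_z\psi(\P(\xi_e=z)/p_0)$, with $z$ ranging over $[h-K,r]$. This is at least $p_0\sum_i\psi(\rho_i^\emptyset(e))$. Since $np_0^2\to\lambda_0$, we obtain
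$$-\log\nu(\mathcal A)\geq\frac Nm\Big(\sum_x\iint\psi(W_x)+\sum_y\iint\big(\psi(U_y)+\lambda_0U_yQ_y\big)-O(\delta^{1/4})\Big).$$
Now $\psi(s)+st\geq1-e^{-t}$ for all $s,t\geq0$. Also, replacing each $W_x$ by the graphon $\min(W_x,1)$ cannot decrease $F$. Finally, $\log\nu(M_r(n,K))\leq\log\nu(\mathcal A)+O_\delta(n)$. Substitute into (\ref{nu}) and let $\delta\to0$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{main}(c).}
Lemma \ref{critlower} gives the lower bound. Together with (\ref{vol}) and (\ref{sandwich}), it also shows that $\kappa_\iota(\lambda_0)$ is finite. For the upper bound, use Lemma \ref{reduce} with $\epsilon=1/400$, apply Lemmas \ref{truncate} and \ref{entropy} to each term, and let $K\to\infty$.

For positivity, take $K=1$ and constant graphons: $W_x=1$ for $x\geq\iota$, $W_{\iota-1}=s$, and $W_x=0$ for $x<\iota-1$. Then $F(W)=s\log(1/s)+O(s)$, which is positive for small $s>0$.\qed

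\medskip
\noindent{\bf Proof of Theorem \ref{main}(d).}
Fix $\iota$ and $\lambda_0$, and apply (c) and (\ref{sandwich}) with $r\sim2\sqrt{n/\lambda_0}$ of parity $\iota$. Every limit point of $n^{-3/2}\log v_n$ lies within $\sqrt{\lambda_0}/2$ of $\kappa_\iota(\lambda_0)$. Letting $\lambda_0\to0$ shows that this sequence has a finite limit $\kappa$, and that $\kappa_\iota(\lambda_0)\to\kappa$ for both values of $\iota$. By (\ref{vol}), $\kappa\geq1/6$. If $\lambda\to0$, then $n^2/r=o(n^{3/2})$, so (\ref{sandwich}) gives $\log Z_n\sim\kappa n^{3/2}$.\qed

\section{Concluding remarks}

\noindent$\bullet$ We do not know whether constant graphons suffice in Definition \ref{Phi}. If they do, then $\kappa_\iota(\lambda_0)$ is the value of an optimization over a single sequence of real numbers.

\bigskip
\noindent$\bullet$ For odd $r$, Theorem \ref{main}(b) excludes distances below $\lfloor r/2\rfloor$ when $r\leq c\sqrt{n/\log n}$, but our constant $c$ is small. We expect that it can be replaced by any constant less than $4/\sqrt3$, as in the even case. We have not proved this.

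\end{document}
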